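\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{graphicx}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ISig}{\mathrm{I}\Sigma_1}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\TC}{\mathrm{T}_{\Cl}}
\newcommand{\Mod}{\mathcal{M}}
\DeclareMathOperator{\Prf}{Prf}
\DeclareMathOperator{\Con}{Con}
\newcommand{\lto}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\Par}{\mathbin{\rotatebox[origin=c]{180}{\&}}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\Sem}[2]{\llbracket #1 \rrbracket_{#2}}
\newcommand{\tupl}[1]{\boldsymbol{#1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
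\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Second incompleteness and restricted contraction]{The failure of the second incompleteness theorem\\ in $\ACA$ with restricted contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We show that $\ACA$, with contraction restricted to arithmetical formulas, keeps all of its $\Pi^1_2$ theorems and proves its own consistency and $\Pi^1_2$-soundness for a provability predicate that satisfies L\"ob's conditions. This answers a question of Beklemishev and Shamkanov. We also determine the exact level of the analytical hierarchy at which contraction restores G\"odel's theorem. The proof adapts the linear treatment of Weihrauch problems due to Uftring and uses finite phase spaces.
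\end{abstract}

\maketitle

\section{Introduction}

A consistent theory that can reason about its own derivations is not expected to prove its own consistency. The usual proof of this, G\"odel's second incompleteness theorem, needs a formula $\Box$ that satisfies \emph{L\"ob's conditions} (cf.~\cite{loeb})
\begin{equation*}
	\text{if } \vdash A \text{ then } \vdash \Box A, \qquad \Box(A \to B), \Box A \vdash \Box B, \qquad \Box A \vdash \Box\Box A,
\end{equation*}
and a sentence $G$ that is equivalent to $\lnot \Box G$. Together, they yield
\begin{equation*}
	\Box G, \Box G \vdash \Box \bot.
\end{equation*}
Suppose that $\lnot\Box\bot$ is provable. We merge the two copies of $\Box G$ and obtain first $\lnot \Box G$, then $G$, then $\Box G$, and thus a contradiction.

Merging the two copies is an application of the rule of \emph{contraction}. One may ask whether only this proof depends on the rule or whether the theorem does, too.

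\subsection*{Earlier results about incompleteness without contraction}

Lev Beklemishev and Daniyar Shamkanov raised this question in their 2016 article \cite{bs}. They showed that the theorem holds in a very general setting as long as formulas of the form $\Box A$ can be contracted. They also constructed a contraction-free modal calculus with fixed points in which the formalized version of the theorem fails. Two issues remained:

\begin{enumerate}[label=\arabic*)]
	\item Their calculus does not prove $\lnot\Box\bot$. It invalidates G\"odel's argument, but it is not a counterexample to the theorem itself.
	\item The calculus is propositional, and $\Box$ is a primitive symbol. They left open the problem of finding a \emph{mathematical} theory over a weak logic for which the theorem fails.
\end{enumerate}

The obvious candidates do not solve the problem. If quantifier-free formulas are decidable, then their existential closures can be contracted, so removing the rule from first-order arithmetic does not affect the usual provability predicate. A naive truth predicate in \L ukasiewicz logic (cf.~\cite{hps}) satisfies L\"ob's conditions, but it does not express provability, and its theory is classically inconsistent.

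We give an example whose language and axioms are those of $\ACA$, one of the main systems of reverse mathematics. We know of no earlier counterexample among subsystems of a sound classical arithmetic.

\subsection*{Using the calls to a problem to define provability}

Our starting point is Patrick Uftring's characterization of Weihrauch reducibility (cf.~\cite{uftring}). His calculus leaves the formulas that describe a problem classical. The restrictions of linear logic act only on the quantifiers that pass instances and solutions, which are marked by a \emph{linear predicate} $\ell$. As a result, a derivation records how often a problem is called. A related restriction of contraction was proposed earlier by Rutger Kuyper (cf.~\cite{kuyper}).

We apply this idea to a single problem, the Turing jump, and let the theory count its own calls. Write $\ACA$ as $\RCA$ together with the axiom $J$ stating that every set has a jump, and allow contraction only for arithmetical formulas. Let $\Pr(x, a)$ say that $a$ has a derivation that uses $J$ at most $x$ times, and let $N(x)$ say that the jump can be iterated $x$ times. The formula $N$ defines an initial segment of the numbers that is closed under addition. We put
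\begin{equation}\tag{$*$}
	\Box A :\equiv \exists x (N(x) \otimes \Pr(x, \code{A})),
\end{equation}
where $\otimes$ is the multiplicative conjunction. In the standard model, $N$ holds of all numbers, and ($*$) is true exactly if $A$ is derivable. We will prove the following:

\begin{itemize}
	\item The theory has the same $\Pi^1_2$ theorems as $\ACA$. In particular, it contains Peano arithmetic $\PA$ (Theorem \ref{thm:conservation}).
	\item The predicate ($*$) satisfies L\"ob's conditions and provable $\Sigma^0_1$-completeness, and the diagonal lemma holds (Theorem \ref{thm:loeb} and Lemma \ref{lem:diagonal}).
	\item The theory proves $\lnot\Box\bot$, and even that $\Box A$ implies $A$ for every $\Pi^1_2$ sentence $A$. This remains true if we allow contraction for $\Pi^1_2$ conclusions. If we allow it for $\Sigma^1_2$ conclusions, then ($*$) becomes provably equivalent to the ordinary provability predicate, and $\lnot\Box\bot$ becomes unprovable (Theorem \ref{thm:main}).
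\end{itemize}

The consistency statement is derived from the usual axioms, none of which is self-referential. The same proof applies to theories that are much stronger than $\ACA$ (Corollary \ref{cor:strong}).

Note that ($*$) is not a $\Sigma^0_1$ formula, and that the theory does not prove its unrelativized $\Pi^0_1$ consistency statement. This cannot be avoided, because the predicate in any counterexample has to resist contraction. In classical logic, a relativization like ($*$) gains nothing: The argument above applies to predicates of any complexity, and by a theorem of Pavel Pudl\'ak, $\ACA$ does not prove its consistency on any definable cut (cf.~\cite{pudlak}). We will see that this theorem fails as well (Corollary \ref{cor:cut}).

\subsection*{Using phase semantics to bound the number of jumps}

The main step is to show that a derivation with $k$ uses of $J$ only needs $k$ jumps. Some care is required, since cuts can hide contractions (cf.~Section 6.3 in \cite{uftring}). Following Uftring, we attach tags to the linear predicate and evaluate derivations in a phase space. His space has two elements and detects whether a problem is called at all. We construct a finite space for each $k$ whose phases hold a lower bound, an upper bound, and a number of unspent calls. Because it is finite, the whole argument can be carried out inside the theory.

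\subsection*{Further literature}

Classical theories can prove versions of their own consistency if L\"ob's conditions are given up. Solomon Feferman obtained this for $\PA$ by changing the description of its axioms (cf.~\cite{feferman}), and ($*$) resembles his predicate in admitting only those derivations whose resources pass a test. Dan Willard and Fedor Pakhomov found self-verifying theories that are too weak to prove the totality of the successor function (cf.~\cite{willard} and \cite{pakhomov}). Pakhomov's proof, like ours, rests on the fact that a derivation reaches only a few stages of a hierarchy. Arguments of this kind go back to Rohit Parikh (cf.~\cite{parikh}), and the role of contraction in them was studied by Alessandra Carbone (cf.~\cite{carbone}). It is well known that predicative comprehension proves the consistency of the underlying first-order theory on a cut (cf.~\cite{pudlak}).

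\section{Affine Second-Order Arithmetic}

We refer to \cite{simpson} for $\RCA$ and $\ACA$, and to \cite{hp} for the arithmetization of syntax.

\begin{definition}[Formulas]
	The atomic formulas are $s = t$, $s < t$, and $t \in X$, where $s$ and $t$ are terms built from number variables, $0$, $1$, $+$, and $\cdot$. Formulas are built from atomic formulas and their negations by $\otimes$, $\Par$, $\with$, $\oplus$, and the quantifiers $\forall$ and $\exists$ for numbers and sets. The negation $A^{\bot}$ is defined by De Morgan's laws, which exchange $\otimes$ with $\Par$, $\with$ with $\oplus$, and $\forall$ with $\exists$. We abbreviate $A \lto B :\equiv A^{\bot} \Par B$ and $\bot :\equiv (0 = 1)$.

	The \emph{classical reading} of a formula takes $\otimes$ and $\with$ as $\land$, and $\Par$ and $\oplus$ as $\lor$. In the other direction, we regard a classical formula as one of ours by writing $\otimes$, $\Par$, $\lto$, and $(.)^{\bot}$ for $\land$, $\lor$, $\to$, and $\lnot$, as in \cite{uftring}.
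\end{definition}

\begin{definition}[Levels]
	A formula is \emph{arithmetical} if it has no set quantifiers. It is $\Pi^1_n$ (resp.~$\Sigma^1_n$) if it consists of an arithmetical formula preceded by $n$ alternating set quantifiers starting with $\forall$ (resp.~$\exists$), any of which may be omitted. A \emph{level} is one of the classes $\Pi^1_n$ and $\Sigma^1_n$ for $n \geq 0$, or the class of all formulas.
\end{definition}

Every level contains the arithmetical formulas, and every level is either contained in $\Pi^1_2$ or contains $\Sigma^1_2$. From now on, $\varphi$ and $\psi$ denote arithmetical formulas. We write $Z_i$ for the $i$-th column of $Z$, $\bar{k}$ for the numeral $0 + 1 + \dots + 1$, and $W \leT X$ if $W$ is $\Delta^0_1$-definable from $X$ and number parameters. Equality of sets is extensional.

\begin{definition}[Jumps]
	A \emph{jump} is an arithmetical formula $\theta(X, Y)$ without further free variables such that $\RCA$ proves
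	\begin{align}
		&\theta(X, Y) \to X \leT Y, \tag{J1}\\
		&\theta(X, Y) \land W \leT X \to \exists V (V \leT Y \land \theta(W, V)), \tag{J2}
	\end{align}
	and such that $J :\equiv \forall X \exists Y \theta(X, Y)$ is true and implies $\ACA$ over $\RCA$.
\end{definition}

\begin{remark}
	The main example is ``$Y$ is the Turing jump of $X$'', for which $\RCA + J$ is just $\ACA$. We fix an arbitrary jump for the rest of the paper.
\end{remark}

\begin{definition}[$\TC$]
	Let $\Cl$ be a level. The sequents of $\TC$ are finite multisets of formulas, and its derivations are finite trees formed by the following axioms and rules:
	\begin{itemize}
		\item Identity and structure:
		\begin{gather*}
			\vdash A, A^{\bot} \ \text{(id)} \qquad
			\frac{\vdash \Gamma, A \qquad \vdash A^{\bot}, \Delta}{\vdash \Gamma, \Delta}\ \text{(cut)}\\[1ex]
			\frac{\vdash \Gamma}{\vdash \Gamma, A}\ \text{(w)} \qquad
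			\frac{\vdash \Gamma, A, A}{\vdash \Gamma, A}\ \text{(con)}
		\end{gather*}
		where (con) is restricted to $A \in \Cl$.
		\item Connectives:
		\begin{gather*}
			\frac{\vdash \Gamma, A \qquad \vdash \Delta, B}{\vdash \Gamma, \Delta, A \otimes B}\ (\otimes) \qquad
			\frac{\vdash \Gamma, A, B}{\vdash \Gamma, A \Par B}\ (\Par)\\[1ex]
			\frac{\vdash \Gamma, A \qquad \vdash \Gamma, B}{\vdash \Gamma, A \with B}\ (\with) \qquad
			\frac{\vdash \Gamma, A_i}{\vdash \Gamma, A_1 \oplus A_2}\ (\oplus)
		\end{gather*}
		\item Quantifiers of both sorts:
		\begin{equation*}
			\frac{\vdash \Gamma, A}{\vdash \Gamma, \forall v A}\ (\forall) \qquad
			\frac{\vdash \Gamma, A[s/v]}{\vdash \Gamma, \exists v A}\ (\exists)
		\end{equation*}
		with the usual conditions on variables. If $v$ is a set variable, then so is $s$.
		\item Arithmetical axioms: $\vdash \varphi$, where $\varphi$ is a basic axiom of $\RCA$, an equality axiom, or an instance of $\Sigma^0_1$-induction.
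		\item Recursive comprehension:
		\begin{equation*}
			\vdash \exists Y (\forall x (\varphi \leftrightarrow \psi) \to \forall x (x \in Y \leftrightarrow \varphi))
		\end{equation*}
		where $\varphi$ is $\Sigma^0_1$, $\psi$ is $\Pi^0_1$, and neither contains $Y$.
		\item The jump axiom: $\vdash J$.
	\end{itemize}
	The schemes may contain free variables of both sorts. The \emph{cost} of a derivation is the number of its leaves that are the jump axiom. We write $\Gamma \vdash \Delta$ for $\vdash \Gamma^{\bot}, \Delta$, and $\Gamma \vdash_k \Delta$ if this sequent has a derivation of cost at most $k$.
\end{definition}

\begin{remark}
	If $\Cl$ is the class of all formulas, then $\TC$ is a sequent calculus for the classical theory $\RCA + J$. For every $\Cl$, the classical reading of a derivable sequent is provable in $\RCA + J$, and hence true. In particular, $\TC$ is consistent.

	In two-sided notation, the rules give the familiar left and right rules. A hypothesis can be contracted if its negation is in $\Cl$.
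\end{remark}

We need four standard facts. For a tuple $\tupl{X}$ of set variables, let $\ISig(\tupl{X})$ be the classical first-order theory given by the arithmetical axioms, where $\tupl{X}$ are treated as predicate symbols.

\begin{enumerate}[label=(F\arabic*)]
	\item Let $\pi(e, x, \tupl{X})$ be a universal $\Sigma^0_1$ formula, and let
	\begin{equation*}
		\delta(e, e') :\equiv \forall x (\pi(e, x, \tupl{X}) \leftrightarrow \lnot \pi(e', x, \tupl{X})).
	\end{equation*}
	The sets $\{x : \pi(e, x, \tupl{X})\}$ such that $\delta(e, e')$ holds for some $e'$ provide an interpretation of $\RCA$ in $\ISig(\tupl{X})$ that preserves the numbers and the sets $\tupl{X}$ (cf.~IX.1 in \cite{simpson}).
	\item $\RCA$ proves that $\leT$ is reflexive and transitive. It also proves $W \leT X$ whenever $W$ has a given $\Delta^0_1$ definition whose set parameters are all $\leT X$ (this is the closure property behind (F1)).
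	\item For each $\varphi(\tupl{x}, \tupl{X})$, $\ACA$ proves the following for all $\tupl{n}$ and $\tupl{X}$: If $\ISig(\tupl{X})$ proves $\varphi(\bar{\tupl{n}}, \tupl{X})$, then $\varphi(\tupl{n}, \tupl{X})$ holds. Indeed, $\ISig(\tupl{X})$ is finitely axiomatizable, and full first-order induction in its language proves uniform reflection for finite subtheories (cf.~\cite{kl}).
	\item $\ACA$ proves the soundness and completeness theorems for countable models equipped with a full satisfaction relation (cf.~II.8 and IV.3 in \cite{simpson}).
\end{enumerate}

The formal proofs required for (F1) and (F2) depend primitive recursively on the formulas involved, and $\PA$ verifies this.

\begin{lemma}\label{lem:import}\mbox{}
	\begin{enumerate}[label=\alph*)]
		\item If $\ISig(\tupl{X})$ proves $\varphi_1 \land \dots \land \varphi_n \to \psi$, then $\varphi_1, \dots, \varphi_n \vdash_0 \psi$.
		\item If $\RCA$ proves $\varphi_1 \land \dots \land \varphi_n \to \exists Y \psi$, then $\varphi_1, \dots, \varphi_n \vdash_0 \exists Y \psi$.
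		\item For each $\psi(\tupl{x}, \tupl{X}, Y)$, $\ACA$ proves the following for all $\tupl{n}$ and $\tupl{X}$: If $\RCA$ proves $\exists Y \psi(\bar{\tupl{n}}, \tupl{X}, Y)$, then $\exists Y \psi(\tupl{n}, \tupl{X}, Y)$ holds.
	\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
	\begin{enumerate}[label=\alph*)]
		\item Arithmetical formulas admit weakening and contraction. On these formulas, our rules therefore form a complete calculus for classical first-order logic.
		\item Let $\tupl{X}$ list the free set variables of the implication, and let $\psi_e$ result from $\psi$ by replacing each $t \in Y$ with $\pi(e, t, \tupl{X})$. By (F1) and a), we have
		\begin{equation*}
			\varphi_1, \dots, \varphi_n \vdash_0 \exists e \exists e' (\delta(e, e') \otimes \psi_e).
		\end{equation*}
		Let $\chi$ be $\delta(e, e') \to \forall x (x \in Y \leftrightarrow \pi(e, x, \tupl{X}))$. Part a) gives $\chi, \delta(e, e') \otimes \psi_e \vdash_0 \psi$. We introduce $\exists Y$ on the right and then on the left, and cut with the comprehension axiom $\exists Y \chi$. This yields $\delta(e, e') \otimes \psi_e \vdash_0 \exists Y \psi$. It remains to introduce $\exists e'$ and $\exists e$ on the left and to cut with the displayed sequent.
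		\item We argue in $\ACA$. By (F1), $\ISig(\tupl{X})$ proves $\exists e \exists e' (\delta(e, e') \land \psi_e)$ for the numerals $\bar{\tupl{n}}$. By (F3), this formula is true. Comprehension provides $Y$. \qedhere
	\end{enumerate}
\end{proof}

\section{Iterating the Jump}

The next definition describes the problem of applying the jump $x$ times in a row.

\begin{definition}[Iterated jump]
	We abbreviate
	\begin{align*}
		H(x, X, Z) &:\equiv Z_0 = X \land \forall i < x\ \theta(Z_i, Z_{i+1}),\\
		N(x) &:\equiv \forall X \exists Z\, H(x, X, Z).
	\end{align*}
	The columns are eliminated by substitution, so that $H$ is arithmetical.
\end{definition}

\begin{lemma}\label{lem:N}
	The following hold in $\TC$:
	\begin{enumerate}[label=\alph*)]
		\item $\vdash_0 N(0)$ and $\vdash_1 N(1)$,
		\item $y \leq x, N(x) \vdash_0 N(y)$,
		\item $N(x), N(y) \vdash_0 N(x + y)$,
		\item $\vdash_k N(\bar{k})$ for every $k$. This statement is provable in $\PA$.
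	\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
	\begin{enumerate}[label=\alph*)]
		\item Lemma \ref{lem:import} b) gives $\vdash_0 \exists Z\, H(0, X, Z)$ and $\theta(X, Y) \vdash_0 \exists Z\, H(1, X, Z)$. The quantifier rules turn these into $\vdash_0 N(0)$ and $J \vdash_0 N(1)$. We cut the latter with the jump axiom.
		\item We apply the quantifier rules to $y \leq x, H(x, X, Z) \vdash_0 H(y, X, Z)$.
		\item $\RCA$ can append one sequence of sets to another. Hence, Lemma \ref{lem:import} b) gives
		\begin{equation*}
			H(x, X, Z),\ V = Z_x,\ H(y, V, U) \vdash_0 \exists W H(x + y, X, W).
		\end{equation*}
		We introduce $\exists U$ and then a universal quantifier in the third hypothesis:
		\begin{equation*}
			H(x, X, Z),\ V = Z_x,\ N(y) \vdash_0 \exists W H(x + y, X, W).
		\end{equation*}
		Now, $V$ only occurs in the second hypothesis, which we remove by introducing $\exists V$ and cutting with $\vdash_0 \exists V (V = Z_x)$. Then $Z$ only occurs in the first hypothesis, which we turn into $N(x)$ as before. Finally, we introduce $\forall X$ on the right.
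		\item Parts a) and c) give $N(x) \vdash_1 N(x + 1)$. We cut $\vdash_0 N(0)$ with $k$ instances of this sequent. The construction is primitive recursive in $k$. \qedhere
	\end{enumerate}
\end{proof}

\begin{remark}
	Part c) uses each hypothesis once. For $x = y$, it gives $N(x), N(x) \vdash N(x + x)$. Merging these two hypotheses is a contraction on the $\Sigma^1_2$ formula $N(x)^{\bot}$.
\end{remark}

We can now show that the restriction of contraction loses no $\Pi^1_2$ theorems. The compactness argument in the proof is well known (cf.~\cite{dhr} for a general version and its history).

\begin{theorem}\label{thm:conservation}
	If $\RCA + J$ proves $\varphi_1 \land \dots \land \varphi_n \to \exists Y \psi$, then $\TC$ derives $\varphi_1, \dots, \varphi_n \vdash \exists Y \psi$. In particular, $\TC$ and $\RCA + J$ prove the same $\Pi^1_2$ formulas.
\end{theorem}

\begin{proof}
	Let $\varphi$ be the conjunction of the $\varphi_i$, let $X^1, \dots, X^r$ be the free set variables of the implication, and let $\kappa(V)$ be $V_1 = X^1 \land \dots \land V_r = X^r$. We claim that $\RCA$ proves
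	\begin{equation*}
		\varphi \land \kappa(V) \land H(\bar{k}, V, Z) \to \exists Y \psi
	\end{equation*}
	for some $k$. Otherwise, compactness gives a model of $\RCA$ with values for the free variables such that $\varphi$, $\kappa(V)$, $\forall Y \lnot \psi$, and $H(\bar{k}, V, Z)$ for every standard $k$ hold. We keep the numbers of this model, and those sets that are $\leT Z_k$ for some standard $k$. By (J1) and (F2), the result is a model of $\RCA$ that contains $X^1, \dots, X^r$. By (J2), it satisfies $J$. It still satisfies $\varphi$ and $\forall Y \lnot \psi$, which contradicts the assumption.

	By the claim and Lemma \ref{lem:import} b), we have
	\begin{equation*}
		\varphi_1, \dots, \varphi_n, \kappa(V), H(\bar{k}, V, Z) \vdash_0 \exists Y \psi.
	\end{equation*}
	We turn the last hypothesis into $N(\bar{k})$ and cut it away using Lemma \ref{lem:N} d). Then we introduce $\exists V$ on the left and cut with $\vdash_0 \exists V \kappa(V)$.

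	The second statement follows by ($\forall$), since vacuous quantifiers can be added and removed at no cost.
\end{proof}

\section{The Provability Predicate}

We use a standard coding of derivations by binary strings. In particular, $\PA$ proves that a derivation with a code below $2^x$ has at most $x$ leaves.

\begin{definition}[Provability]
	Let $\Prf(p, a)$ be the usual formula stating that $p$ is a derivation in $\TC$ of the sentence with code $a$. Let $\Pr(x, a)$ be the $\Sigma^0_1$ formula stating that there is such a derivation of cost at most $x$. For a formula $A$ without free set variables, we define
	\begin{equation*}
		\Box A :\equiv \exists x (N(x) \otimes \Pr(x, \code{A})) \qquad \text{and} \qquad \Con :\equiv (\Box \bot)^{\bot}.
	\end{equation*}
	Here, $\code{A}$ is the code of the sentence that results from replacing the free number variables of $A$ with the numerals of their values. Thus, $\Box A$ has the same free variables as $A$.
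\end{definition}

Notice that $\Box$ depends on $\Cl$. It always refers to the calculus in which we are working, with all of its rules, including (cut).

\begin{theorem}\label{thm:loeb}
	For every level $\Cl$, the following hold in $\TC$:
	\begin{enumerate}[label=\alph*)]
		\item A sentence $A$ is derivable if and only if $\Box A$ is derivable.
		\item $\Box(A \lto B), \Box A \vdash \Box B$.
		\item $\Box A \vdash \Box \Box A$.
		\item $\sigma \vdash \Box \sigma$ for every $\Sigma^0_1$ formula $\sigma$ without set variables.
	\end{enumerate}
\end{theorem}

\begin{proof}
	By Theorem \ref{thm:conservation}, every theorem of $\PA$ is available in $\TC$. By Lemma \ref{lem:import} a), every true $\Sigma^0_1$ sentence has a derivation of cost $0$. As usual, $\PA$ proves this fact.
	\begin{enumerate}[label=\alph*)]
		\item Assume $\vdash_k A$. Then $\Pr(\bar{k}, \code{A})$ is true and has a derivation of cost $0$. Lemma \ref{lem:N} d), ($\otimes$), and ($\exists$) yield $\vdash_k \Box A$. Conversely, if $\Box A$ is derivable, then its classical reading is true, so $A$ is derivable.
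		\item Modus ponens is derivable using (id), ($\otimes$), and (cut), and it adds the costs of its premises. Since $\PA$ proves this, we have
		\begin{equation*}
			\Pr(x, \code{A \lto B}), \Pr(y, \code{A}) \vdash \Pr(x + y, \code{B}).
		\end{equation*}
		We combine this sequent with Lemma \ref{lem:N} c) by ($\otimes$) and apply ($\exists$):
		\begin{equation*}
			N(x), \Pr(x, \code{A \lto B}), N(y), \Pr(y, \code{A}) \vdash \Box B.
		\end{equation*}
		The left rules for $\otimes$ and $\exists$ finish the derivation.
		\item The construction in a) leads from $\vdash_k A$ to $\vdash_k \Box A$ \emph{with the same $k$}, and it can be formalized in $\PA$. Hence, we have
		\begin{equation*}
			\Pr(x, \code{A}) \vdash \Pr(x, \code{\Box A}).
		\end{equation*}
		We combine this with $N(x) \vdash N(x)$ by ($\otimes$) and introduce the quantifiers as in b).
		\item We combine $\sigma \vdash \Pr(0, \code{\sigma})$ with $\vdash N(0)$. \qedhere
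	\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:diagonal}
	For every formula $A(y)$ without further free variables, there is a sentence $G$ with $G \vdash A(\code{G})$ and $A(\code{G}) \vdash G$.
\end{lemma}

\begin{proof}
	Equations can be weakened and contracted. Therefore, induction on formulas gives $y = z, A(y) \vdash A(z)$ for all $A$. Let $D(x, y)$ be an arithmetical formula that represents the diagonal function in $\PA$. We define $B(x) :\equiv \exists y (D(x, y) \otimes A(y))$ and $G :\equiv B(\code{B})$. Then both $\vdash D(\code{B}, \code{G})$ and $D(\code{B}, y) \vdash y = \code{G}$ are derivable. The former gives $A(\code{G}) \vdash G$, and the latter gives $G \vdash A(\code{G})$.
\end{proof}

\begin{corollary}\label{cor:goedel}
	Let $G$ be a sentence with $G \vdash (\Box G)^{\bot}$ and $(\Box G)^{\bot} \vdash G$. Then $G$ is not derivable, and $\Box G, \Box G \vdash \Box \bot$ is derivable.
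\end{corollary}

\begin{proof}
	A derivation of $G$ would give derivations of both $\Box G$ and $(\Box G)^{\bot}$, but $\TC$ is consistent. For the second claim, we start with $\vdash G \lto (\Box G \lto \bot)$. Theorem \ref{thm:loeb} a) and two applications of b) yield $\Box G, \Box\Box G \vdash \Box \bot$. We cut this with an instance of c).
\end{proof}

\section{Phase Spaces and the Number of Jumps}

In this section, we show that a derivation of cost $k$ finds its witnesses within $k$ jumps. We fix $k$ and use Girard's phase semantics (cf.~Section 1 in \cite{girard}).

\begin{definition}[Phase space]
	Let $P := \{0, \dots, k+1\}^3$ be the commutative monoid with the product
	\begin{equation*}
		(i, m, j)(i', m', j') := (\max(i, i'),\ \min(m, m'),\ \min(j + j', k + 1))
	\end{equation*}
	and the neutral element $(0, k+1, 0)$. Its set of \emph{antiphases} is
	\begin{equation*}
		O := \{(i, m, j) \in P : i + j \geq m\}.
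	\end{equation*}
\end{definition}

\begin{remark}
	The phase $(i, m, j)$ can be read as follows: The $i$-th jump exists, the $m$-th jump does not exist, and the jump axiom may be called $j$ more times. The antiphases are the phases in which these calls suffice for a contradiction. Since $m \leq k + 1$, truncating the third component never affects membership in $O$.
\end{remark}

For $Q \subseteq P$, let $Q^{\bot} := \{p \in P : pq \in O \text{ for all } q \in Q\}$. The \emph{facts} are the sets $Q$ with $Q = Q^{\bot\bot}$. Ordered by inclusion, they form a finite lattice on which $(.)^{\bot}$ is an order-reversing involution. The product $Q \cdot R := \{qr : q \in Q, r \in R\}^{\bot\bot}$ is commutative and associative, distributes over joins, and has the neutral element $O^{\bot}$. For $[p] := \{p\}^{\bot\bot}$, we have $[p] \cdot [q] = [pq]$. All of this holds in any phase space.

In our space, the product of an antiphase with any phase is an antiphase. Hence, $\zero := O$ is the least fact, and the neutral element is the greatest fact $\one := P$. For all facts $u$ and $v$, we obtain
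\begin{equation*}
	u \cdot v \leq u \qquad \text{and} \qquad u \cdot v = \zero \iff u \leq v^{\bot}.
\end{equation*}
Products of idempotent facts are idempotent. So are joins of idempotent facts, because of $(\bigvee_n u_n)^2 \geq \bigvee_n u_n^2$.

\begin{lemma}\label{lem:facts}
	Let $a_i := [(i, k+1, 0)]$ for $i \leq k + 1$, and let $c := [(0, k+1, 1)]$. Then:
	\begin{enumerate}[label=\alph*)]
		\item $a_i \cdot a_{i'} = a_{\max(i, i')}$ and $\one = a_0 \geq a_1 \geq \dots \geq a_{k+1} = \zero$,
		\item $c \cdot a_i \leq a_{i+1}$ for $i \leq k$,
		\item $c^k \neq \zero$,
		\item $a_i^{\bot}$ is idempotent for $i \leq k + 1$.
	\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
	\begin{enumerate}[label=\alph*)]
		\item The equation follows from $[p] \cdot [q] = [pq]$ and implies the inequalities. The phase $(0, k+1, 0)$ is neutral, and $(k+1, k+1, 0)$ is an antiphase.
		\item We have $c \cdot a_i = [(i, k+1, 1)]$. If $(i', m', j') \in a_{i+1}^{\bot}$, then $\max(i + 1, i') + j' \geq m'$. This implies $\max(i, i') + j' + 1 \geq m'$, i.e.~$(i', m', j') \in (c \cdot a_i)^{\bot}$. Therefore, $a_{i+1}^{\bot} \leq (c \cdot a_i)^{\bot}$.
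		\item The fact $c^k$ contains $(0, k+1, k)$, which is not an antiphase.
		\item The phase $(0, i, 0)$ is idempotent, so it suffices to show $a_i^{\bot} = [(0, i, 0)]$. The inclusion from right to left follows from $(i, i, 0) \in O$. For the other one, take $q = (i', m', j') \in a_i^{\bot}$ and $r = (i'', m'', j'') \in \{(0, i, 0)\}^{\bot}$. This means
		\begin{equation*}
			\max(i, i') + j' \geq m' \qquad \text{and} \qquad i'' + j'' \geq \min(i, m'').
		\end{equation*}
		We have to show $qr \in O$. This is clear if $q$ or $r$ is in $O$. Otherwise, the two inequalities give $i + j' \geq m'$ and $i'' + j'' \geq i$. Hence, $i'' + j'' + j' \geq m'$, which implies $qr \in O$. \qedhere
	\end{enumerate}
\end{proof}

Now, let $\Mod$ be a model of $\RCA$ with sets $Z_0, \dots, Z_k$ that satisfy $\theta(Z_i, Z_{i+1})$ for all $i < k$. Let $S_i$ consist of those sets $W$ of $\Mod$ for which $W \leT Z_i$ holds in $\Mod$. By (J1) and (F2), we have $S_0 \subseteq \dots \subseteq S_k$, and each $S_i$ is closed under recursive comprehension.

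\begin{definition}[Tags and semantics]
	The \emph{tag} of $W \in S_k$ is the least $i$ with $W \in S_i$. For this $i$, we put $\ell(W) := a_i$. An \emph{assignment} $\beta$ maps number variables to numbers of $\Mod$ and set variables to elements of $S_k$.

	An atomic or negated atomic formula has the value $\one$ if it is true in $\Mod$ under $\beta$, and the value $\zero$ otherwise. We continue with
	\begin{align*}
		\Sem{A \otimes B}{\beta} &:= \Sem{A}{\beta} \cdot \Sem{B}{\beta}, &
		\Sem{\exists x A}{\beta} &:= \bigvee_{n} \Sem{A}{\beta[n/x]},\\
		\Sem{A \oplus B}{\beta} &:= \Sem{A}{\beta} \vee \Sem{B}{\beta}, &
		\Sem{\exists X A}{\beta} &:= \bigvee_{W \in S_k} \ell(W) \cdot \Sem{A}{\beta[W/X]},
	\end{align*}
	where $n$ ranges over the numbers of $\Mod$. The values for $\Par$, $\with$, and $\forall$ are defined dually, so that $\Sem{A^{\bot}}{\beta} = \Sem{A}{\beta}^{\bot}$ holds for all $A$. For a sequent $\Gamma$, let $r_{\beta}(\Gamma)$ be the product of the facts $\Sem{A^{\bot}}{\beta}$ for $A$ in $\Gamma$, counted with multiplicity.
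\end{definition}

\begin{remark}
	Our set quantifier is evaluated like the linear quantifier $\exists X (\ell(X) \otimes A)$ of \cite{uftring}, and the idempotence of $\ell(W)$ corresponds to the contraction rule for the linear predicate. It is this idempotence that validates the ordinary quantifier rules, so that $\ell$ does not have to appear in our language.

	Arithmetical formulas only take the values $\one$ and $\zero$, according to their truth in $\Mod$.
\end{remark}

\begin{lemma}\label{lem:soundness}
	Assume $\Cl \subseteq \Pi^1_2$. If $\vdash \Gamma$ has a derivation of cost $j$ in $\TC$, and if $\beta$ maps all set variables into $S_i$, where $i \leq k$, then
	\begin{equation*}
		a_i \cdot c^j \cdot r_{\beta}(\Gamma) = \zero.
	\end{equation*}
\end{lemma}

\begin{proof}
	We use induction on the derivation, for all $i$ and $\beta$ at once. For a sequent $\vdash \Gamma, A$, the claim is equivalent to $a_i \cdot c^j \cdot r_{\beta}(\Gamma) \leq \Sem{A}{\beta}$.
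	\begin{itemize}
		\item (id): We have $\Sem{A}{\beta}^{\bot} \cdot \Sem{A}{\beta} = \zero$.
		\item (cut) and ($\otimes$): Let the premises have the costs $j_1$ and $j_2$, and put
		\begin{equation*}
			u := a_i \cdot c^{j_1} \cdot r_{\beta}(\Gamma), \qquad v := a_i \cdot c^{j_2} \cdot r_{\beta}(\Delta).
		\end{equation*}
		Since $a_i$ is idempotent, $u \cdot v = a_i \cdot c^j \cdot r_{\beta}(\Gamma, \Delta)$. For (cut), we know $u \leq \Sem{A}{\beta}$ and $v \leq \Sem{A}{\beta}^{\bot}$, which gives $u \cdot v = \zero$. For ($\otimes$), we know $u \leq \Sem{A}{\beta}$ and $v \leq \Sem{B}{\beta}$, which gives $u \cdot v \leq \Sem{A \otimes B}{\beta}$.
		\item ($\Par$), ($\oplus$), and (w): The value of $r_{\beta}$ for the conclusion is at most that for the premise.
		\item ($\with$): Both premises have cost at most $j$. Hence, $a_i \cdot c^j \cdot r_{\beta}(\Gamma)$ is below $\Sem{A}{\beta}$ and $\Sem{B}{\beta}$, and therefore below their meet.
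		\item (con): It suffices to show that $\Sem{A^{\bot}}{\beta}$ is idempotent for every $\Pi^1_2$ formula $A$. The value of a $\Sigma^1_1$ formula is a join of elements of the chain $a_0, \dots, a_{k+1}$, so it is some $a_m$. Thus, the value of a $\Pi^1_1$ formula is some $a_m^{\bot}$, and the value of the $\Sigma^1_2$ formula $A^{\bot}$ is a join of facts of the form $a_{i'} \cdot a_m^{\bot}$. It is idempotent by Lemma \ref{lem:facts} a) and d).
		\item ($\exists$): Let $u := a_i \cdot c^j \cdot r_{\beta}(\Gamma)$. For a number quantifier, we have $u \leq \Sem{A[s/x]}{\beta} \leq \Sem{\exists x A}{\beta}$. For a set quantifier, let $W \in S_i$ be the value of the witnessing variable. Because of $a_i \leq \ell(W)$, we have
		\begin{equation*}
			u = a_i \cdot u \leq \ell(W) \cdot \Sem{A}{\beta[W/X]} \leq \Sem{\exists X A}{\beta}.
		\end{equation*}
		\item ($\forall$): Consider a set quantifier, and let $W \in S_k$ have the tag $i'$. We apply the induction hypothesis to $\max(i, i')$ and $\beta[W/X]$. As $X$ is not free in $\Gamma$, this yields
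		\begin{equation*}
			a_i \cdot c^j \cdot r_{\beta}(\Gamma) \cdot \ell(W) \cdot \Sem{A^{\bot}}{\beta[W/X]} = \zero.
		\end{equation*}
		We take the join over all $W$. For a number quantifier, we argue in the same way without the factor $\ell(W)$.
		\item Arithmetical axioms: They are true in $\Mod$ and have the value $\one$.
		\item Recursive comprehension: The parameters are in $S_i$, so there is a witness in $S_i$. Hence, the axiom has a value of at least $a_i$.
		\item The jump axiom: Let $W \in S_k$ have the tag $i'$. We have
		\begin{equation*}
			c \cdot \ell(W) \leq a_{i'+1} \leq \Sem{\exists Y \theta(X, Y)}{\beta[W/X]}.
		\end{equation*}
		The first inequality is Lemma \ref{lem:facts} b). For $i' < k$, the second one holds because (J2) provides a witness in $S_{i'+1}$. For $i' = k$, it holds because $a_{k+1} = \zero$. Thus, $c \cdot \ell(W) \cdot \Sem{\exists Y \theta(X, Y)}{\beta[W/X]}^{\bot} = \zero$. The join over all $W$ gives $c \cdot \Sem{J^{\bot}}{\beta} = \zero$. \qedhere
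	\end{itemize}
\end{proof}

\begin{theorem}\label{thm:bound}
	Assume $\Cl \subseteq \Pi^1_2$. Then $\ACA$ proves the following: For every $k$ and every sentence $\forall X \exists Y \varphi(X, Y)$ with a derivation of cost at most $k$ in $\TC$, the theory $\RCA$ proves
	\begin{equation*}
		\exists Y (H(\bar{k}, X, Z) \to \varphi(X, Y)).
	\end{equation*}
\end{theorem}

\begin{proof}
	A cut with the cost-free sequent $\forall X \exists Y \varphi \vdash \exists Y \varphi$ gives $\vdash_k \exists Y \varphi(X, Y)$. Let $\Mod$ be a countable model of $\RCA$ with sets $X$ and $Z$ that satisfy $H(\bar{k}, X, Z)$. We apply Lemma \ref{lem:soundness} to the columns $Z_0, \dots, Z_k$, to $i = 0$, and to an assignment that maps all set variables to $X \in S_0$. Together with Lemma \ref{lem:facts} c), we obtain
	\begin{equation*}
		\zero \neq c^k \leq \Sem{\exists Y \varphi(X, Y)}{\beta}.
	\end{equation*}
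	Hence, some $W \in S_k$ satisfies $\varphi(X, W)$ in $\Mod$. The completeness theorem gives the required proof in $\RCA$.

	We still have to check that this argument is available in $\ACA$. By (F4), we can use soundness and completeness, and we can assume that $\Mod$ comes with a full satisfaction relation. The closure properties of the $S_i$ follow by soundness from (J1), (J2), and (F2).

	The only remaining point is the existence of the function $\Sem{.}{}$. The lattice of facts is finite and can be computed from $k$. By primitive recursion on $A$, we define for each fact $Q$ a classical formula $A^Q$, with the additional parameter $Z$, that expresses ``$A$ has the value $Q$''. This is immediate for atomic formulas. For connectives, we take a finite disjunction over the possible values of the components. For $\exists X A$, we take the disjunction, over all sets $E$ of pairs $(i, R)$ with $\bigvee_{(i, R) \in E} a_i \cdot R = Q$, of the statement
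	\begin{center}
		``$E$ consists of exactly those $(i, R)$ for which some set with tag $i$ satisfies $A^R$''.
	\end{center}
	This is a finite Boolean combination of classical formulas. Number quantifiers are treated in the same way without tags, and universal quantifiers dually. By induction on $A$, exactly one $A^Q$ holds in $\Mod$ under each assignment, and the resulting values obey the clauses of our definition.

	Therefore, $\Sem{.}{}$ is computable from the satisfaction relation of $\Mod$. We restrict assignments to the finitely many variables of the given derivation. Then all inductions above, including that of Lemma \ref{lem:soundness}, are arithmetical in this relation.
\end{proof}

\section{Counterexamples to the Second Incompleteness Theorem}

We can now determine, for every level, whether $\TC$ proves its own consistency. Recall that $\TC$ is consistent and satisfies L\"ob's conditions and the diagonal lemma in all cases.

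\begin{theorem}\label{thm:main}
	Let $\Cl$ be a level. The following are equivalent:
	\begin{enumerate}[label=\alph*)]
		\item $\Cl \subseteq \Pi^1_2$.
		\item $\TC$ derives $\Box A \vdash A$ for every $\Pi^1_2$ formula $A$ without free set variables.
		\item $\TC$ derives $\Con$.
		\item For some sentence $A$, $\TC$ does not derive $\Box A \vdash \Box A \otimes \Box A$.
		\item For some sentence $A$, $\TC$ does not derive $\exists p \Prf(p, \code{A}) \vdash \Box A$.
	\end{enumerate}
\end{theorem}

\begin{proof}\mbox{}
	\begin{itemize}
		\item ``a) $\Rightarrow$ b)'': Vacuous quantifiers can be added and removed at no cost, and $\PA$ verifies this. We can therefore assume $A \equiv \forall X \exists Y \varphi(\tupl{y}, X, Y)$. By Theorem \ref{thm:bound} and Lemma \ref{lem:import} c), applied to the formula $H(x, X, Z) \to \varphi(\tupl{y}, X, Y)$, the classical theory $\ACA$ proves
		\begin{equation*}
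			\Pr(x, \code{A}) \land H(x, X, Z) \to \exists Y \varphi(\tupl{y}, X, Y).
		\end{equation*}
		Both hypotheses are arithmetical. Hence, Theorem \ref{thm:conservation} provides a derivation in $\TC$ of
		\begin{equation*}
			H(x, X, Z), \Pr(x, \code{A}) \vdash \exists Y \varphi(\tupl{y}, X, Y),
		\end{equation*}
		in which $x$ is a free variable. We introduce $\exists Z$ and $\forall X$ on the left:
		\begin{equation*}
			N(x), \Pr(x, \code{A}) \vdash \exists Y \varphi(\tupl{y}, X, Y).
		\end{equation*}
		Now, $X$ is not free in the hypotheses, so we can introduce $\forall X$ on the right. The left rules for $\otimes$ and $\exists x$ yield $\Box A \vdash A$.
		\item ``b) $\Rightarrow$ c)'': We cut $\Box \bot \vdash 0 = 1$ with $\vdash (0 = 1)^{\bot}$.
		\item ``c) $\Rightarrow$ d)'': By Lemma \ref{lem:diagonal}, there is a sentence $G$ as in Corollary \ref{cor:goedel}. A derivation of $\Box G \vdash \Box G \otimes \Box G$ would give $\Box G \vdash \Box \bot$. Together with $\Con$, we would obtain $(\Box G)^{\bot}$ and hence $G$, which is not derivable.
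		\item ``d) $\Rightarrow$ e)'': Let $\sigma :\equiv \exists p \Prf(p, \code{A})$. We have $\Box A \vdash \sigma$ by weakening, and $\sigma \vdash \sigma \otimes \sigma$ because $\sigma$ is arithmetical. Thus, $\sigma \vdash \Box A$ would give $\Box A \vdash \Box A \otimes \Box A$.
		\item ``e) $\Rightarrow$ a)'': Assume that a) fails. Then $\Cl$ contains the $\Sigma^1_2$ sentence $J^{\bot}$. We transform any derivation of $\vdash \Gamma$ into a derivation of $\vdash J^{\bot}, \Gamma$ of cost $0$: We replace each jump axiom by (id), add $J^{\bot}$ to the other leaves by (w), and contract the two copies of $J^{\bot}$ after each (cut) and ($\otimes$). One final cut with $J$ gives $\vdash_1 \Gamma$. Since $\PA$ verifies this transformation, $\TC$ derives $\exists p \Prf(p, \code{A}) \vdash \Pr(1, \code{A})$ for all sentences $A$. Together with $\vdash N(1)$, this shows that e) fails. \qedhere
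	\end{itemize}
\end{proof}

For the rest of this section, we assume $\Cl \subseteq \Pi^1_2$.

\subsection{The formalized theorem and L\"ob's rule}

Theorem \ref{thm:main} also refutes the usual companions of the second incompleteness theorem. It shows that a single contraction separates the theory from its G\"odel sentence.

\begin{corollary}\mbox{}
	\begin{enumerate}[label=\alph*)]
		\item $\TC$ does not derive $\Box \Con \vdash \Box \bot$.
		\item $\TC$ is not closed under L\"ob's rule, which leads from $\Box A \lto A$ to $A$.
		\item For $G$ as in Corollary \ref{cor:goedel}, $\TC$ derives $G \Par G$ but not $G$.
	\end{enumerate}
\end{corollary}

\begin{proof}
	The sentence $\Box \Con$ is derivable and $\Box \bot$ is not, which proves a). For b), we take $A :\equiv \bot$. For c), we cut $\Box G, \Box G \vdash \Box \bot$ with $\Con$, cut the result twice with $(\Box G)^{\bot} \vdash G$, and apply ($\Par$).
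\end{proof}

\subsection{Consistency on a cut}

The next statement only involves the ordinary proof predicate and does not mention the cost of derivations. It shows that Pudl\'ak's theorem also depends on contraction.

\begin{corollary}\label{cor:cut}
	There is a formula $I(x)$, true of all natural numbers, such that $\TC$ derives
	\begin{gather*}
		\vdash I(0), \qquad I(x) \vdash I(x + 1), \qquad y \leq x, I(x) \vdash I(y),\\
		I(x), I(y) \vdash I(x + y), \qquad I(x), I(y) \vdash I(x \cdot y),
	\end{gather*}
	and
	\begin{equation*}
		\vdash \forall p (I(p) \lto \Prf(p, \code{\bot})^{\bot}).
	\end{equation*}
\end{corollary}

\begin{proof}
	Let $I(x) :\equiv \exists u (N(u) \otimes x < 2^u)$. Downward closure is immediate, and Lemma \ref{lem:N} a) gives $I(0)$ and $I(1)$. If $x < 2^u$ and $y < 2^v$, then both $x + y$ and $x \cdot y$ are below $2^{u+v}$. Hence, Lemma \ref{lem:N} c) gives closure under sums and products, and thereby under successors. Finally, our coding ensures
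	\begin{equation*}
		p < 2^u, \Prf(p, \code{\bot}) \vdash \Pr(u, \code{\bot}).
	\end{equation*}
	This yields $I(p), \Prf(p, \code{\bot}) \vdash \Box \bot$, which we cut with $\Con$.
\end{proof}

\subsection{Stronger theories}

So far, the reader may have thought of $\theta$ as the Turing jump. Other choices show that self-verification does not require the theory to be weak.

\begin{corollary}\label{cor:strong}
	For every true $\Pi^1_2$ sentence $B$, there is a jump such that $\TC$ derives both $B$ and its own consistency statement $\Con$. All theorems of this calculus are true, and its predicate $\Box$ satisfies L\"ob's conditions.
\end{corollary}

\begin{proof}
	Let $B \equiv \forall X \exists Y \psi(X, Y)$, and let $\Phi_e$ be the $e$-th Turing functional. We let $\theta(X, Y)$ state that $Y_0$ is the Turing jump of $X$, and that $\psi(\Phi_e^X, Y_{e+1})$ holds whenever $\Phi_e^X$ is the characteristic function of a set. This formula is arithmetical, and (J1) is clear. The sentence $J$ is true, and it implies both $\ACA$ and $B$ over $\RCA$.

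	For (J2), assume $\theta(X, Y)$ and $W \leT X$. The Turing jump of $W$ is computable from $Y_0$. From an index for $W$, we obtain a computable function $f$ with $\Phi_e^W = \Phi_{f(e)}^X$ for all $e$. Let $V_0$ be the Turing jump of $W$, and let $V_{e+1} := Y_{f(e)+1}$. Then $V \leT Y$ and $\theta(W, V)$ hold, and this argument is available in $\RCA$.

	Thus, $\theta$ is a jump, and the claim follows from Theorems \ref{thm:conservation}, \ref{thm:loeb}, and \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs}
L.~D. Beklemishev and D.~S. Shamkanov, \emph{Some abstract versions of G\"odel's second incompleteness theorem based on non-classical logics}, Liber Amicorum Alberti: A Tribute to Albert Visser, College Publications, 2016, arXiv:1602.05728.

\bibitem{carbone}
A.~Carbone, \emph{Cycling in proofs and feasibility}, Transactions of the American Mathematical Society \textbf{352} (2000), 2049--2075.

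\bibitem{dhr}
D.~D. Dzhafarov, D.~R. Hirschfeldt, and S.~Reitzes, \emph{Reduction games, provability and compactness}, Journal of Mathematical Logic \textbf{22} (2022).

\bibitem{feferman}
S.~Feferman, \emph{Arithmetization of metamathematics in a general setting}, Fundamenta Mathematicae \textbf{49} (1960), 35--92.

\bibitem{girard}
J.-Y. Girard, \emph{Linear logic}, Theoretical Computer Science \textbf{50} (1987), 1--101.

\bibitem{hps}
P.~H\'ajek, J.~Paris, and J.~Shepherdson, \emph{The liar paradox and fuzzy logic}, The Journal of Symbolic Logic \textbf{65} (2000), 339--346.

\bibitem{hp}
P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of first-order arithmetic}, Springer, 1993.

\bibitem{kl}
G.~Kreisel and A.~L\'evy, \emph{Reflection principles and their use for establishing the complexity of axiomatic systems}, Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik \textbf{14} (1968), 97--142.

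\bibitem{kuyper}
R.~Kuyper, \emph{On Weihrauch reducibility and intuitionistic reverse mathematics}, The Journal of Symbolic Logic \textbf{82} (2017), 1438--1458.

\bibitem{loeb}
M.~H. L\"ob, \emph{Solution of a problem of Leon Henkin}, The Journal of Symbolic Logic \textbf{20} (1955), 115--118.

\bibitem{pakhomov}
F.~Pakhomov, \emph{A weak set theory that proves its own consistency}, 2019, arXiv:1907.00877.

\bibitem{parikh}
R.~Parikh, \emph{Existence and feasibility in arithmetic}, The Journal of Symbolic Logic \textbf{36} (1971), 494--508.

\bibitem{pudlak}
P.~Pudl\'ak, \emph{Cuts, consistency statements and interpretations}, The Journal of Symbolic Logic \textbf{50} (1985), 423--441.

\bibitem{simpson}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, second ed., Cambridge University Press, 2009.

\bibitem{uftring}
P.~Uftring, \emph{The characterization of Weihrauch reducibility in systems containing $\textup{E-PA}^{\omega} + \textup{QF-AC}^{0,0}$}, The Journal of Symbolic Logic \textbf{86} (2021), 224--261.

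\bibitem{willard}
D.~E. Willard, \emph{Self-verifying axiom systems, the incompleteness theorem and related reflection principles}, The Journal of Symbolic Logic \textbf{66} (2001), 536--596.

\end{thebibliography}

\end{document}
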